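# A short proof of the posterior formulae for means of normalized random measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** James, Lijoi and Prünster (2010) expressed the posterior density and distribution function of the mean of a normalized random measure with independent increments (NRMI), and of a mixture of NRMI, in terms of the underlying Poisson intensity. Their proof discretizes the sample space, differentiates a prior distribution function $n$ times and passes to the limit. We obtain all of these formulae from one identity, a direct consequence of the Mecke equation, by evaluating elementary integrals. The argument covers every NRMI, every sample size and every almost surely finite mean. It also shows that the published statement needs three amendments, and we give examples showing that it fails without them.

*Keywords:* Bayesian nonparametrics; Mecke equation; normalized random measures; posterior distribution; random means; Stieltjes transform

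## 1. Introduction

The exact distribution theory of random means began with the work of Cifarelli and Regazzini [1], who computed and inverted a generalized Stieltjes transform of the mean of a Dirichlet process. Their method has since been carried over to the two-parameter Poisson–Dirichlet process [8] and, recently, to its variance [2]; see [14] for a survey. For these priors, the posterior has a simple structure. General NRMI's are harder to handle. Regazzini, Lijoi and Prünster [17] found the prior distribution of their means and an approximation to the posterior, and mixtures were treated in [15]. Exact posterior formulae were then given by James, Lijoi and Prünster [10, Theorems 3.1 and 3.2].

The proof in [10], which is the only one we know, has several layers. The density is reached through the discretization scheme of [18], an extension to Polish spaces of Propositions 3 and 4 of [17], the marginal law of the sample from [9], and a martingale limit. The distribution function requires the posterior representation of [9], and mixtures require a further disintegration.

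The proof given here uses none of these results. If $T$ is the total mass of the unnormalized measure $\tilde\mu$, the likelihood of $n$ observations contains the factor $T^{-n}$. Multiplying by $T^n$ cancels it, so the posterior expectation of $T^n e^{-\tilde\mu(f)}$ is an explicit product. A gamma integral and Dirichlet's integral turn this product into the distribution function. A gamma integral and a beta integral turn it into a Cauchy smoothing of the posterior law, whose limit is the density. Mixtures are covered by the same computation.

The individual tools are known. Palm calculus for sampling from the jumps of a Poisson process goes back to Perman, Pitman and Yor [16]. Formula (12) below is an instance of the partition calculus of James [6], which also underlies [9]; we include its short derivation. Gamma integrals are the usual link between Laplace functionals and Stieltjes transforms of means [7, 19], and lowering the order of a Stieltjes transform by a beta integral is classical [12, Section 8]. For the distribution function we keep the idea used in [5, 10, 17] of inverting the characteristic function of $\tilde\mu(g-\sigma)$, as in [3, 4]. Our contribution is to combine these tools so that no discretization or differentiation is needed, and to choose a path of integration along which all the integrals for the density converge absolutely, without moment assumptions.

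Section 2 fixes the notation. Section 3 states the results and compares them with the statements printed in [10]. Section 4 contains the examples that make the amendments necessary, and Section 5 some final comments. All proofs for Section 3 are in the Appendix.

## 2. Preliminaries and basic definitions

Let $\mathbb X$ be a Polish space and $\mathbb R^+=(0,\infty)$. Let $N$ be a Poisson process on $\mathbb R^+\times\mathbb X$ with intensity
$$\nu(dv,dx)=\rho(dv|x)\,\alpha(dx),$$
where $\alpha$ is $\sigma$-finite and non-atomic. Assume that $\nu$ has infinite mass and that $\int\min(v,1)\,d\nu<\infty$. The completely random measure $\tilde\mu(dx)=\int_{\mathbb R^+}v\,N(dv,dx)$ then has total mass $T=\tilde\mu(\mathbb X)\in(0,\infty)$ almost surely.

**Definition 2.1.** The random probability measure $\tilde P=\tilde\mu/T$ is the *NRMI* with intensity $\nu$.

We write $\mu(f)=\int f\,d\mu$ and identify constants with constant functions. Throughout, $g:\mathbb X\to\mathbb R$ is measurable and
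$$\int\min\{1,v|g(x)|\}\,\nu(dv,dx)<\infty. \tag{1}$$
This is equivalent to condition (6) of [10], and it says that the mean $M=\tilde P(g)$ exists almost surely.

We use two textbook facts about Poisson processes. The first is Campbell's formula [11, Section 3.2]. If $f$ is complex valued, satisfies (1) and has $\operatorname{Re}f\ge0$, then
$$\mathbb E\,e^{-\tilde\mu(f)}=e^{-\psi(f)},\qquad \psi(f)=\int(1-e^{-vf(x)})\,\nu(dv,dx). \tag{2}$$
The second is the multivariate Mecke equation [13, Theorem 4.4]. For measurable $H\ge0$,
$$\mathbb E\sum^{\ne}H(s_1,\dots,s_m,N)=\int\mathbb E\,H\Big(s_1,\dots,s_m,N+\sum_{j=1}^m\delta_{s_j}\Big)\prod_{j=1}^m\nu(ds_j), \tag{3}$$
where the sum runs over ordered $m$-tuples of distinct points of $N$.

Finally, let $k(\cdot,x)$, $x\in\mathbb X$, be a jointly measurable family of probability densities with respect to a $\sigma$-finite measure $\lambda$ on a Polish space $\mathbb Y$. The *mixture of NRMI* is the random probability measure $\tilde Q$ with density $\tilde f(y)=\int k(y,x)\tilde P(dx)$. In this model $g$ is a function on $\mathbb Y$, and we assume that $x\mapsto\int|g(y)|k(y,x)\lambda(dy)$ is finite and satisfies (1). Then
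$$\tilde Q(g)=\tilde P(h),\qquad h(x)=\int g(y)k(y,x)\,\lambda(dy).$$

## 3. Posterior distribution of means

### 3.1. Means of NRMI's

Given $\tilde\mu$, let $\mathbf X=(X_1,\dots,X_n)$ be i.i.d. from $\tilde P$. Its distinct values are $X_1^*,\dots,X_m^*$, and its ties define a partition $\boldsymbol\pi=\{C_1,\dots,C_m\}$ of $\{1,\dots,n\}$ with block sizes $n_1,\dots,n_m$. We write $\mathbb P^{\mathbf X}$ and $\mathbb E^{\mathbf X}$ for posterior probability and expectation, and set $\mathbb F(\sigma)=\mathbb P^{\mathbf X}(M\le\sigma)$. Statements about the posterior are meant for almost every sample.

With $\tau_r(w|x)=\int_{\mathbb R^+} v^re^{-wv}\rho(dv|x)$, put
$$L(f)=e^{-\psi(f)}\prod_{j=1}^m\tau_{n_j}\big(f(X_j^*)\,|\,X_j^*\big),\qquad D=\int_0^\infty u^{n-1}L(u)\,du,$$
and define
$$\chi_g(t,z)=\frac{L(-it(g-z))}{\pi D},\qquad t>0,\ \operatorname{Im}z<0. \tag{4}$$
This is the function (15) of [10], where $\tau_r(-w|x)$ is denoted by $\kappa_r(w|x)$. The same expression makes sense for real $z$ when $L(0)<\infty$.

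For $u>0$, let $\psi^{(u)}$ be the exponent (2) associated with the intensity $e^{-uv}\nu(dv,dx)$. Let $J_1^{(u)},\dots,J_m^{(u)}$ be independent, with laws proportional to $v^{n_j}e^{-uv}\rho(dv|X_j^*)$. As in [10], set $f_{U_n}(u)=u^{n-1}L(u)/D$ and
$$\zeta_g(\sigma;u,t)=\operatorname{Im}\Big\{e^{-\psi^{(u)}(-it(g-\sigma))}\,\mathbb E\Big[e^{it\sum_j(g(X_j^*)-\sigma)J_j^{(u)}}\Big]\Big\}.$$

**Theorem 3.1.** *Let $\tilde P$ be any NRMI, let $g$ satisfy (1), and let $n\ge1$.*

(i) *For every $\sigma\in\mathbb R$,*
$$\frac{\mathbb F(\sigma)+\mathbb F(\sigma-)}2=\frac12-\frac1\pi\lim_{\delta\downarrow0,\,R\uparrow\infty}\int_\delta^R\frac1t\int_0^\infty\zeta_g(\sigma;u,t)f_{U_n}(u)\,du\,dt. \tag{5}$$

(ii) *For $\varepsilon>0$ and $z\le\sigma$, put $z_\varepsilon=z-i\varepsilon(1+\sigma-z)$. With $p\ge1$, define*
$$\phi_\varepsilon(\sigma)=\begin{cases}\displaystyle\int_0^\infty\operatorname{Re}\{\chi_g(t,\sigma-i\varepsilon)\}\,dt,&n=1,\\[2ex]
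\displaystyle(-1)^{p+1}(n-1)\int_{-\infty}^\sigma\!\int_0^\infty(\sigma-z)^{n-2}t^{n-1}\operatorname{Im}\{\chi_g(t,z_\varepsilon)\}\,dt\,dz,&n=2p,\\[2ex]
\displaystyle(-1)^{p}(n-1)\int_{-\infty}^\sigma\!\int_0^\infty(\sigma-z)^{n-2}t^{n-1}\operatorname{Re}\{\chi_g(t,z_\varepsilon)\}\,dt\,dz,&n=2p+1.\end{cases} \tag{6}$$
*These integrals converge absolutely. At every $\sigma$ where $\mathbb F$ is differentiable, and so for almost every $\sigma$,*
$$\mathbb F'(\sigma)=\lim_{\varepsilon\downarrow0}\phi_\varepsilon(\sigma). \tag{7}$$

(iii) *Suppose that*

- (H1) *$\rho(\cdot|x)$ is absolutely continuous with respect to Lebesgue measure for $\alpha$-almost every $x$;*
- (H2) *$\nu(\mathbb R^+\times\{g\ne c\})=\infty$ for every $c\in\mathbb R$.*

*Then the posterior law of $\tilde P(g)$ is absolutely continuous.*

Whenever the posterior law is absolutely continuous, for this or any other reason, (5) is its distribution function and (7) is its density. The whole theorem rests on the following identity.

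**Lemma 3.1.** *We have $0<D<\infty$ and, for every $f=w-itg$ with $\operatorname{Re}w>0$ and $t\in\mathbb R$,*
$$\frac{L(f)}{D}=\frac{1}{\Gamma(n)}\,\mathbb E^{\mathbf X}\big[T^ne^{-\tilde\mu(f)}\big]. \tag{8}$$

*Remark 3.1.* Formula (5) is formula (16) of [10], with the integral read as improper at the origin. Theorem 3.1 of [10] is not true exactly as printed, and our statement departs from it in three ways.

(a) For $n\ge2$, the weight printed in [10, (14)] is $(\sigma-z)^{n-1}$, where we have $(n-1)(\sigma-z)^{n-2}$. This appears to be a slip, since the proof in [10] uses a fractional integral of order $n-1$. In Section 4.1 the printed weight returns the distribution function instead of the density.

(b) The integrals in [10, (14)] are written with $\varepsilon=0$. They can then give a wrong value, even with the correct weight (Section 4.1), or be undefined (Section 4.2).

(c) Absolute continuity is asserted in [10] with no explicit hypothesis. Condition (H1) is implicit there, in that the posterior jumps are said to have densities, and it cannot simply be dropped (Section 4.3). Condition (H2) is necessary. If it fails for some $c$, then with positive probability $N$ has no point in $\mathbb R^+\times\{g\neq c\}$, so the prior law of $M$ has an atom at $c$, and so does the posterior law with positive probability. When $\rho(\mathbb R^+|x)=\infty$ for all $x$, as in all the examples of [10], (H2) only says that $g$ is not $\alpha$-a.e. constant.

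The next result is not needed for Theorem 3.1. It shows that nothing is lost in (b), because the limit can be omitted whenever the formula with $\varepsilon=0$ makes sense as a Lebesgue integral.

**Proposition 3.1.** *Suppose that $L(0)<\infty$ and that the posterior law of $\tilde P(g)$ is absolutely continuous. Let $\phi_0$ be given by (6) with $\varepsilon=0$. Then $\phi_0(\sigma)=\mathbb F'(\sigma)$ for almost every $\sigma$ at which $\phi_0(\sigma)$ converges absolutely, as a double integral if $n\ge2$. For $n=1$, convergence as an improper integral suffices.*

### 3.2. Means of mixtures of NRMI

Now let $\mathbf Y=(Y_1,\dots,Y_n)$ be i.i.d. from $\tilde Q$, given $\tilde\mu$. Summing over all partitions $\mathbf p=\{C_1,\dots,C_m\}$ of $\{1,\dots,n\}$, put
$$L^{\mathbf Y}(f)=e^{-\psi(f)}\sum_{\mathbf p}\prod_{j=1}^m\int_{\mathbb X}\tau_{n_j}(f(x)|x)\prod_{l\in C_j}k(Y_l,x)\,\alpha(dx),\qquad D^{\mathbf Y}=\int_0^\infty u^{n-1}L^{\mathbf Y}(u)\,du,$$
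and
$$\xi_h(t,z)=\frac{L^{\mathbf Y}(-it(h-z))}{\pi D^{\mathbf Y}},\qquad \zeta_h(\sigma;t)=\frac1{D^{\mathbf Y}}\int_0^\infty u^{n-1}L^{\mathbf Y}\big(u-it(h-\sigma)\big)\,du. \tag{9}$$
These are the functions (20) and (22) of [10], with $g$ read as $h$ in the latter.

**Theorem 3.2.** *Theorem 3.1 and Proposition 3.1 hold for the posterior law of $\tilde Q(g)$ given $\mathbf Y$, with $h$, $L^{\mathbf Y}$ and $\xi_h$ in place of $g$, $L$ and $\chi_g$, and with $\operatorname{Im}\{\zeta_h(\sigma;t)\}$ in place of the inner integral in (5).*

## 4. Examples

### 4.1. The Dirichlet process

Take $\rho(dv|x)=v^{-1}e^{-v}dv$, $g=\mathbb 1_A$ with $\alpha(A)=\alpha(A^c)=1$, and $n=2$. If $q-1$ of the observations fall in $A$, the posterior law of $\tilde P(A)$ is $\mathrm{Beta}(q,4-q)$, and
$$\chi_g(t,z)=\frac6\pi\,[1-it(1-z)]^{-q}\,[1+itz]^{-(4-q)}.$$
For real $z\ne0,1$, the inner integral in (6) converges absolutely at $\varepsilon=0$ and equals
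$$I(z)=\int_0^\infty t\operatorname{Im}\{\chi_g(t,z)\}\,dt=\frac1{2i}\int_{-\infty}^\infty t\,\chi_g(t,z)\,dt.$$
If $z\notin[0,1]$, both poles lie in the same half-plane and $I(z)=0$. If $0<z<1$, the residue at $t=-i/(1-z)$ gives
$$I(z)=6(1-2z)\quad(q=2),\qquad\qquad I(z)=-6(1-z)\quad(q=1). \tag{10}$$

Let $0<\sigma<1$. For $q=2$, the weight in (6) gives $\int_0^\sigma I(z)\,dz=6\sigma(1-\sigma)$, which is the posterior density. The weight printed in [10] gives $\int_0^\sigma(\sigma-z)I(z)\,dz=3\sigma^2-2\sigma^3$, which is the posterior distribution function.

For $q=1$, the iterated integral with $\varepsilon=0$ is negative under either weight. With the correct weight it equals $3(1-\sigma)^2-3$, whereas the density is $3(1-\sigma)^2$. It misses the jump of the density at $0$, which the limit (7) retains.

### 4.2. The stable NRMI

Take $\rho(dv|x)=\gamma v^{-1-\gamma}dv/\Gamma(1-\gamma)$ with $0<\gamma<1$, and let $P_0=\alpha/\alpha(\mathbb X)$. Here $L(0)=\infty$. For real $z$, the integral defining the $j$th factor of (4) does not converge, even improperly, as soon as $n_j\ge2$. Theorem 3.1 nevertheless applies. Since $\psi(f)=\alpha(f^\gamma)$ and $\tau_r(w|x)$ is a constant multiple of $w^{\gamma-r}$, the $t$-integral in (6) is explicit:
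$$\pi\int_0^\infty t^{n-1}\chi_g(t,z)\,dt=\frac{\prod_{j=1}^m[i(z-g(X_j^*))]^{\gamma-n_j}}{\big\{\int[i(z-g(x))]^\gamma P_0(dx)\big\}^m},\qquad\operatorname{Im}z<0.$$

### 4.3. An NRMI with a singular mean

Let $\alpha$ be Lebesgue measure on $[0,2]$, let $\rho(\cdot|x)=\sum_{l\ge1}\delta_{100^{-l}}$, and let $g=\mathbb 1_{[0,1]}$. Then (H2) holds and
$$M=\frac{\sum_l100^{-l}N_l}{\sum_l100^{-l}(N_l+N_l')},$$
where the $N_l$ and $N_l'$ are independent Poisson variables with mean $1$. Let $M_r$ be the same ratio with the sums restricted to $l\le r$.

By the strong law of large numbers, almost surely $1\le\sum_{l\le r}(N_l+N'_l)\le3r$ for all large $r$. For such $r$, the ratio $M_r$ belongs to a fixed set of at most $\binom{5r}{2r}\le32^r$ numbers. Moreover, for large $r$,
$$|M-M_r|\le T^{-1}\sum_{l>r}3l\,100^{-l}\le64^{-r}.$$
Hence $M\in\liminf_rE_r$ almost surely, for deterministic sets $E_r$ of Lebesgue measure at most $2^{1-r}$. The null set $\liminf_rE_r$ has prior probability one, so it has posterior probability one for almost every sample.

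## 5. Concluding remarks

The proofs of (5) and (7) use the model only through identity (8). They therefore apply to any sampling scheme for which the posterior expectation of $T^ne^{-\tilde\mu(f)}$ can be computed, and this is why mixtures need almost no extra work.

Parts (i) and (ii) of Theorem 3.1 place no condition on $\rho$. In every case, (7) is the density of the absolutely continuous part of the posterior law, so that law is absolutely continuous exactly when (7) integrates to one. We have not tried to express this criterion directly in terms of $\nu$ when (H1) fails.

## Appendix

**Proof of Lemma 3.1.** For a partition $\mathbf p$ with block sizes $n_1,\dots,n_m$ and for $\mathbf x\in\mathbb X^m$, define a measure $\Lambda_{\mathbf p,\mathbf x}$ on the space of finite measures by
$$\Lambda_{\mathbf p,\mathbf x}[H]=\int\mathbb E\,H\Big(\tilde\mu+\sum_{j=1}^mv_j\delta_{x_j}\Big)\prod_{j=1}^mv_j^{n_j}\rho(dv_j|x_j). \tag{11}$$
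On that space, $T$ and $M$ denote the functions $\mu(\mathbb X)$ and $\mu(g)/\mu(\mathbb X)$.

Since $\alpha$ is non-atomic, distinct points of $N$ have distinct locations almost surely. Given $N$, each observation selects the point $(v,x)$ with probability $v/T$. Hence, by (3), for every measurable $H\ge0$,
$$\begin{aligned}\mathbb E\big[\mathbb 1_{\{\boldsymbol\pi=\mathbf p\}}H(\mathbf X^*,\tilde\mu)\big]&=\mathbb E\sum^{\ne}H(\mathbf x,\tilde\mu)\,T^{-n}\prod_jv_j^{n_j}\\&=\int\Lambda_{\mathbf p,\mathbf x}\big[T^{-n}H(\mathbf x,\cdot)\big]\prod_j\alpha(dx_j).\end{aligned} \tag{12}$$
Write $\Lambda=\Lambda_{\boldsymbol\pi,\mathbf X^*}$ and $Z=\Lambda[T^{-n}]$. By (12), $Z$ is the density of the data evaluated at the data, so $0<Z<\infty$ almost surely, and the posterior law of $\tilde\mu$ is $T^{-n}\Lambda/Z$.

Now $T^ne^{-\mu(f)}$ is bounded, because $\operatorname{Re}f$ is a positive constant. So $e^{-\mu(f)}$ is $\Lambda$-integrable, and (11) and (2) give
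$$\mathbb E^{\mathbf X}\big[T^ne^{-\tilde\mu(f)}\big]=\Lambda[e^{-\mu(f)}]/Z=L(f)/Z.$$
Taking $f=u$, multiplying by $u^{n-1}$ and integrating over $u>0$ yields $\Gamma(n)=D/Z$. This proves the lemma. $\square$

**Proof of Theorem 3.1.** (i) By definition, $\psi^{(u)}(f)=\psi(u+f)-\psi(u)$ and $\mathbb E\,e^{-wJ_j^{(u)}}=\tau_{n_j}(u+w|X_j^*)/\tau_{n_j}(u|X_j^*)$. Together with (8), this gives
$$\zeta_g(\sigma;u,t)f_{U_n}(u)=\frac{u^{n-1}}{D}\operatorname{Im}L\big(u-it(g-\sigma)\big)=\mathbb E^{\mathbf X}\Big[\frac{u^{n-1}T^ne^{-uT}}{\Gamma(n)}\sin\big(tT(M-\sigma)\big)\Big].$$
The fraction is a gamma density in $u$, so the inner integral in (5) equals $\mathbb E^{\mathbf X}\sin(tT(M-\sigma))$. Dirichlet's integral $\int_\delta^Rt^{-1}\sin(ty)\,dt$ is bounded uniformly in $\delta,R,y$ and tends to $\frac\pi2\operatorname{sgn}y$. By Fubini's theorem and bounded convergence, the limit in (5) is
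$$\tfrac\pi2\,\mathbb E^{\mathbf X}\operatorname{sgn}(M-\sigma)=\tfrac\pi2\,[1-\mathbb F(\sigma)-\mathbb F(\sigma-)].$$

(ii) Put $r=\sigma-z$, $a=\varepsilon+i(\sigma-M)$ and $b=\varepsilon-i$. Then $i(z_\varepsilon-M)=a+br$, and (8) reads
$$\pi\chi_g(t,z_\varepsilon)=\mathbb E^{\mathbf X}\big[T^ne^{-tT(a+br)}\big]/\Gamma(n).$$
For $n\ge2$,
$$\frac{n-1}{\Gamma(n)}\int_0^\infty\!\!\int_0^\infty r^{n-2}t^{n-1}T^ne^{-tT(a+br)}\,dt\,dr=\int_0^\infty\frac{(n-1)\,r^{n-2}}{(a+br)^n}\,dr=\frac1{a\,b^{n-1}}, \tag{13}$$
the last integrand being the derivative of $a^{-1}[r/(a+br)]^{n-1}$. Taking the modulus of the first integrand replaces both $a$ and $b$ by $\varepsilon$, and the result is the constant $\varepsilon^{-n}$. So (6) converges absolutely, and $\mathbb E^{\mathbf X}$ may be interchanged with the integrals. For $n=1$ the same holds with $r=0$ and $\int_0^\infty Te^{-tTa}\,dt=1/a$.

In all three cases of (6), the signed real or imaginary part is $\operatorname{Re}\{(-i)^{n-1}\chi_g\}$. Since $b/(-i)=1+i\varepsilon$, we obtain
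$$\phi_\varepsilon(\sigma)=\mathbb E^{\mathbf X}K_\varepsilon(\sigma-M),\qquad K_\varepsilon(y)=\frac1\pi\operatorname{Re}\frac{(1+i\varepsilon)^{1-n}}{\varepsilon+iy}. \tag{14}$$

Let $p_\varepsilon(y)=\pi^{-1}\operatorname{Re}(\varepsilon+iy)^{-1}=\varepsilon/[\pi(\varepsilon^2+y^2)]$ be the Cauchy density. From $|(1+i\varepsilon)^{1-n}-1|\le(n-1)\varepsilon$ we get
$$|K_\varepsilon(y)-p_\varepsilon(y)|\le\frac{n-1}\pi\,\frac{\varepsilon}{|\varepsilon+iy|}. \tag{15}$$
The right side is bounded, and it tends to $0$ for $y\ne0$.

Suppose that $\mathbb F$ is differentiable at $\sigma$. Then $\sigma$ is not an atom, so $K_\varepsilon$ may be replaced by $p_\varepsilon$ in the limit. Writing $p_\varepsilon(y)=-\int_{|y|}^\infty p_\varepsilon'$ gives the classical conclusion
$$\mathbb E^{\mathbf X}p_\varepsilon(\sigma-M)=\int_0^\infty\frac{4s^2}{\pi(1+s^2)^2}\;\frac{\mathbb P^{\mathbf X}(|M-\sigma|\le\varepsilon s)}{2\varepsilon s}\,ds\;\longrightarrow\;\mathbb F'(\sigma). \tag{16}$$
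Indeed, the first factor integrates to one, while the second is bounded and tends to $\mathbb F'(\sigma)$.

(iii) First, $\tilde\mu(g-c)$ has a non-atomic prior law for every $c$. To see this, let $S=\mathbb R^+\times\{g\ne c\}$ and $y\in\mathbb R$. By (3) and (H1),
$$\mathbb E\big[N(S)\mathbb 1_{\{\tilde\mu(g-c)=y\}}\big]=\mathbb E\int_S\mathbb 1_{\{\tilde\mu(g-c)+v(g(x)-c)=y\}}\,\rho(dv|x)\alpha(dx)=0,$$
since at most one $v$ qualifies for each $x$. By (H2), $N(S)=\infty$ almost surely, so $\mathbb P(\tilde\mu(g-c)=y)=0$.

Now take $c=g(x_1)$. The mean of the measure $\tilde\mu+\sum_jv_j\delta_{x_j}$ in (11) is
$$c+\frac{W}{v_1+\tilde\mu(\mathbb X)+\sum_{j\ge2}v_j},\qquad W=\tilde\mu(g-c)+\sum_{j\ge2}v_j\,(g(x_j)-c).$$
Here $W$ does not involve $v_1$, and $W\ne0$ almost everywhere by the first step. The mean is therefore a diffeomorphic function of $v_1$. If $B$ is a Lebesgue null set, then so is its preimage under this function, and (H1) and Fubini's theorem give $\Lambda_{\mathbf p,\mathbf x}\{M\in B\}=0$. This holds for all such $B$ and all $x_1$ outside the $\alpha$-null set allowed in (H1). Since the posterior is $T^{-n}\Lambda/Z$, the claim follows. $\square$

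**Proof of Proposition 3.1.** The measure $\Lambda$ now has finite mass $L(0)$. So $\mathbb E^{\mathbf X}T^n<\infty$, and (8) also holds for $\operatorname{Re}w=0$.

Let $\sigma$ be a point where $\phi_0$ converges. Insert the factor $e^{-\varepsilon t(1+\sigma-z)}$ in its integrand, with $z=\sigma$ if $n=1$. By dominated convergence, or by Abel's theorem for an improper integral, the modified integral tends to $\phi_0(\sigma)$ as $\varepsilon\downarrow0$. It is evaluated by (13) with $\varepsilon/T$ in place of $\varepsilon$, the interchange being justified by $\mathbb E^{\mathbf X}(T/\varepsilon)^n<\infty$. Its value is thus $\mathbb E^{\mathbf X}K_{\varepsilon/T}(\sigma-M)$. By (15),
$$\phi_0(\sigma)=\lim_{\varepsilon\downarrow0}q_\varepsilon(\sigma),\qquad q_\varepsilon(\sigma)=\mathbb E^{\mathbf X}p_{\varepsilon/T}(\sigma-M).$$

It remains to show that $q=\liminf_{j\to\infty}q_{1/j}$ equals $\mathbb F'$ almost everywhere. Fix $\theta>1$. For $l\in\mathbb Z$, let $f_l$ be a density of the measure $\mathbb P^{\mathbf X}(M\in\cdot\,,\ \theta^l\le1/T<\theta^{l+1})$, so that $\sum_lf_l=\mathbb F'$ almost everywhere. Since $p_{\eta'}\ge p_\eta/\theta$ for $\eta\le\eta'\le\theta\eta$,
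$$q_\varepsilon\ge\theta^{-1}\sum_lp_{\varepsilon\theta^l}*f_l.$$
By (16), which is valid for any finite measure, the $l$th term tends to $f_l$ almost everywhere. Hence $q\ge\mathbb F'/\theta$ almost everywhere, and letting $\theta\downarrow1$ gives $q\ge\mathbb F'$. Each $q_\varepsilon$ is a probability density, so Fatou's lemma gives $\int q\le1=\int\mathbb F'$. Therefore $q=\mathbb F'$ almost everywhere. $\square$

**Proof of Theorem 3.2.** The likelihood of $\mathbf y$ is $\prod_l\tilde f(y_l)=\mathbb E[\prod_lk(y_l,X_l)\,|\,\tilde\mu]$. By Bayes' formula and (12), summed over $\mathbf p$, the posterior law of $\tilde\mu$ is proportional to $T^{-n}\Lambda^{\mathbf Y}$, where
$$\Lambda^{\mathbf Y}=\sum_{\mathbf p}\int\Lambda_{\mathbf p,\mathbf x}\prod_{j=1}^m\Big[\prod_{l\in C_j}k(Y_l,x_j)\Big]\alpha(dx_j).$$
The normalizing constant is the marginal density of $\mathbf Y$, which is almost surely positive and finite. By (11) and (2), $\Lambda^{\mathbf Y}[e^{-\mu(f)}]=L^{\mathbf Y}(f)$ for $f=w-ith$ with $\operatorname{Re}w>0$. The last paragraph of the proof of Lemma 3.1 then gives (8), with $\mathbb E^{\mathbf Y}$, $L^{\mathbf Y}$ and $D^{\mathbf Y}$.

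The proofs of parts (i) and (ii) and of Proposition 3.1 now apply unchanged to $M=\tilde P(h)$. For part (iii), $\Lambda^{\mathbf Y}$ is a superposition of the measures $\Lambda_{\mathbf p,\mathbf x}$, and we have shown that these give no mass to $\{M\in B\}$ when $B$ is Lebesgue null. $\square$
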